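\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,geometry,amsmath,amssymb,amsthm,enumitem,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathbb A}
\newcommand{\D}{\mathcal D}
\newcommand{\T}{\mathcal T}
\newcommand{\Lat}{\mathcal L}
\newcommand{\Cl}{\operatorname{Cl}}
\newcommand{\Con}{\operatorname{Con}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sP}{\mathsf P}
\newcommand{\sR}{\mathsf R}
\newcommand{\sO}{\mathsf O}
\newcommand{\cc}{\mathsf c}
\newcommand{\ee}{\mathsf e}
\newcommand{\sx}{\mathsf x}
\newcommand{\sy}{\mathsf y}
\newcommand{\sz}{\mathsf z}
\newcommand{\st}{\mathsf t}

\title{Lattices of overgroups in the Higman--Thompson groups $F_n$}
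\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine which lattices occur as the lattice of all subgroups of the Higman--Thompson group $F_n$ that contain a given subgroup. For every $n\ge2$, they are exactly the algebraic lattices with at most countably many compact elements whose largest element is compact. These conditions hold in any finitely generated group, so $F_n$ realizes every lattice it possibly could. In particular, every finite lattice occurs, and so does the whole subgroup lattice of every finitely generated group. It follows that the first-order theory of the subgroup lattice of $F_n$ is undecidable.

The proof has two main ingredients. One is a cohomological criterion ensuring that all overgroups of a closed subgroup are closed. The other turns a unary algebra into a tree-automaton, so that congruences of the algebra correspond to overgroups of the accepted group.

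For a natural class of finitely generated subgroups of Thompson's group $F$, we also show that the intervals beginning at a member of the class are exactly the congruence lattices of finite algebras.
\end{abstract}

\section{Introduction}

For $n\ge2$, the Higman--Thompson group $F_n$ consists of the increasing piecewise-linear homeomorphisms of $[0,1]$ that have finitely many breakpoints, all in $\Z[\frac1n]$, and whose slopes are powers of $n$. The case $n=2$ is R.~Thompson's group $F$. These groups are finitely presented, they have no non-abelian free subgroups, and their proper quotients are abelian \cite{Brown,CFP}.

Much of the recent work on their subgroups concerns maximal subgroups. Savchuk showed that point stabilizers are maximal in $F$ \cite{Savchuk}. Golan and M.~Sapir found a maximal subgroup of infinite index with no fixed point in $(0,1)$ \cite{GolanSapir}, and Golan and E.~Sapir did the same in every $F_n$ \cite{GolanESapir}. Golan also proved that the maximal subgroups of infinite index in $F$ are \emph{closed}, that is, defined by tree-automata \cite{GolanMax}.

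For groups $H\le G$, let $\Lat(H,G)$ be the lattice of all subgroups $K$ with $H\le K\le G$. A maximal subgroup is one for which this lattice has two elements. In \cite{GolanDown}, Golan went further down. She constructed a descending chain of copies of $F_n$, with trivial intersection, in which the only subgroups of $F_n$ above a term are its predecessors. Thus every finite chain has the form $\Lat(H,F_n)$. In this paper we find all lattices of that form.

There are three evident restrictions. If $G$ is finitely generated, then $\Lat(H,G)$ is an algebraic lattice, whose compact elements are the groups generated by $H$ and finitely many further elements. There are at most countably many such groups, and $G$ is one of them. Our main theorem says that for $G=F_n$ nothing else is needed.

\begin{theorem}[see Theorem~\ref{thm:main}]\label{thm:intro-main}
Let $n\ge2$. A lattice is isomorphic to $\Lat(H,F_n)$ for some subgroup $H\le F_n$ if and only if it is algebraic, it has at most countably many compact elements, and its largest element is compact.
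\end{theorem}

\begin{corollary}[see Corollary~\ref{cor:main}]
Let $n\ge2$.
\begin{enumerate}
\item Every finite lattice, and the subgroup lattice of every finitely generated group, is isomorphic to $\Lat(H,F_n)$ for some $H$.
\item The intervals in the subgroup lattice of $F_n$ are, up to isomorphism, exactly the algebraic lattices with at most countably many compact elements.
\item The first-order theory of the subgroup lattice of $F_n$ is undecidable.
\end{enumerate}
\end{corollary}

For example, for each $k\geq2$ some subgroup of $F$ has exactly $k$ subgroups strictly between it and $F$, all of them maximal. The subgroup lattice of the free group of rank two also appears at the top of the subgroup lattice of $F$, although $F$ has no non-abelian free subgroup or quotient.

T\r{u}ma proved that every algebraic lattice is an interval in the subgroup lattice of some group \cite{Tuma}, and Repnitski\u{\i} and T\r{u}ma obtained countable locally finite groups when there are countably many compact elements \cite{RepTuma}. Those groups are constructed for the purpose. In Theorem~\ref{thm:intro-main} the group is given in advance, and its proper quotients are too small to be of any help.

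Here is the plan of the proof. Closed overgroups of a closed subgroup can be studied through quotients of an automaton \cite{GolanMax,GolanDown}; related correspondences for Thompson's group $V$ and for topological full groups appear in \cite{BBQS,Matui}. The first difficulty is to rule out overgroups that are not closed. In \cite{GolanDown} this is possible because each closed overgroup is a copy of $F_n$, to which a generation theorem applies. We need an argument that does not depend on isomorphism types. Call a subgroup \emph{germ-dense} if it matches any element of $F_n$ near any finite set of $n$-adic points.

\begin{theorem}[see Theorem~\ref{thm:closed}]
Let $H\le K\le F_n$, with $H$ closed and germ-dense. If every cocycle of the pair $(H,K)$ vanishes, then $K$ is closed.
\end{theorem}

Cocycles are the solutions, in an abelian group, of an explicit system of linear equations (Definition~\ref{def:cocycle}). The theorem is a relative version of Golan's generation theorem for $F$ \cite{GolanGen,GolanMax}.

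Next we attach a tree-automaton to a unary algebra. Under three combinatorial conditions, the congruences of the algebra correspond bijectively to the subgroups in an interval (Theorem~\ref{thm:correspondence}). The second difficulty is to meet these conditions while arranging that the interval ends at $F_n$ itself. For this we need an algebra with the prescribed congruence lattice in which certain values of the operations are also prescribed. We obtain it by combining Pudl\'ak's proof \cite{Pudlak} of the Gr\"atzer--Schmidt theorem \cite{GratzerSchmidt} with a device of Sierpi\'nski \cite{Sierpinski}.

The same tools apply to finitely generated subgroups, where they give a different answer.

\begin{theorem}[see Theorem~\ref{thm:finite}]\label{thm:intro-finite}
A lattice is isomorphic to $\Lat(H,K)$ for some $H\le K\le F$, with $H$ finitely generated, closed and germ-dense, if and only if it is the congruence lattice of a finite algebra.
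\end{theorem}

Whether every finite lattice is the congruence lattice of a finite algebra is the finite lattice representation problem. P\'alfy and Pudl\'ak showed that it is equivalent to the corresponding question about intervals in subgroup lattices of finite groups \cite{PalfyPudlak}. Theorem~\ref{thm:intro-finite} gives an equivalent question inside the single group $F$, and the equivalence holds one lattice at a time.

\subsection*{Towards lattices of copies of $F_n$}

We do not determine the isomorphism types of the groups we construct. So Theorem~\ref{thm:intro-main} does not recover the assertion of \cite{GolanDown} that a chain can be made of copies of $F_n$. Also, in Theorem~\ref{thm:intro-finite} we do not obtain $K=F$.

\begin{problem}
Which finite lattices are isomorphic to $\Lat(H,F_n)$ with $H$ finitely generated? For which of them can every member of $\Lat(H,F_n)$ be isomorphic to $F_n$?
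\end{problem}

\subsection*{Organization of the paper}

Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:closed} proves the criterion for closedness, and Section~\ref{sec:systems} establishes the correspondence between congruences and overgroups. The algebra is built in Section~\ref{sec:algebra} and used in Section~\ref{sec:main} to prove Theorem~\ref{thm:intro-main}. Section~\ref{sec:finite} treats finitely generated subgroups.

\section{Preliminaries}\label{sec:prelim}

We fix $n\ge2$ and put $m=n-1$. Elements of $F_n$, and maps between intervals, are multiplied from left to right.

\subsection{Words, intervals and branch pairs}

An \emph{interval} in $[0,1]$ is always closed and non-degenerate, with endpoints in $\Z[\frac1n]$. It is \emph{inner} if it lies in $(0,1)$. For a finite word $u$ in the digits $0,\dots,m$, let $[u]$ be the interval of numbers having a base-$n$ expansion that begins with $u$. The word $u$ is \emph{inner} if $[u]$ is. Its \emph{residue} is its digit sum modulo $m$.

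An element $f\in F_n$ has the \emph{branch pair} $u\to v$ if it maps $[u]$ linearly onto $[v]$. A \emph{tree diagram} of $f$ is a finite set of branch pairs of $f$ whose domain intervals subdivide $[0,1]$. Every branch pair of $f$ lies in a tree diagram. To \emph{refine} a diagram is to replace, repeatedly, a pair $u\to v$ by the pairs $ud\to vd$, $0\le d\le m$. We use two standard facts; see \cite{Brown} and \cite[Section~2]{GolanDown}.

\begin{enumerate}[label=(F\arabic*)]
\item The two words of a branch pair have the same residue, and one is inner if and only if the other is. Any two inner words with the same residue form a branch pair of some element of $F_n$.
\item The elements of $F_n$ supported in an interval $J$ act minimally on the interior of $J$, and they realize every power of $n$ as a slope at either endpoint.
\end{enumerate}

For $H\le F_n$ and inner words $u,v$, write $u\equiv_H v$ if some element of $H$ has the branch pair $u\to v$. This is an equivalence relation, and it is preserved by appending digits. We write $H_c$ for the group of elements of $H$ that are the identity near $0$ and near $1$.

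\subsection{Closed subgroups and tree-automata}

An \emph{$H$-map} is an increasing homeomorphism between two intervals whose domain can be cut into finitely many intervals, on each of which it agrees with an element of $H$. The $H$-maps from $[0,1]$ to itself form the \emph{closure} $\Cl(H)$. The subgroup $H$ is \emph{closed} if $H=\Cl(H)$.

A \emph{tree-automaton} $\T$ is a set of states with a root and a transition $q\mapsto q\cdot d$ for each digit $d$. (In the terminology of \cite{GolanDown}, our automata are full and need not be folded.) The \emph{state of} a word $u$, denoted $u^+$, is the state reached by reading $u$ from the root. A tree diagram is \emph{accepted} if $u^+=v^+$ for each of its pairs $u\to v$. Refinements of accepted diagrams are accepted. Hence the elements that have an accepted diagram form a closed subgroup $\D(\T)\le F_n$.

\subsection{Lattices and unary algebras}

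An element $\alpha$ of a complete lattice is \emph{compact} if $\alpha\le\bigvee Y$ implies $\alpha\le\bigvee Y_0$ for some finite $Y_0\subseteq Y$. The lattice is \emph{algebraic} if every element is a join of compact elements. The compact elements of an algebraic lattice form a join-semilattice $S$ with $0$, and the lattice is isomorphic to the lattice of \emph{ideals} of $S$, that is, of nonempty subsets closed downwards and under finite joins.

A \emph{unary algebra} $\A$ is a nonempty set $A$ together with some maps $A\to A$. A \emph{congruence} is an equivalence relation on $A$ preserved by these maps. The congruences form a lattice $\Con(\A)$, with largest element $\nabla=A\times A$. Any finite algebra has the same congruences as a finite unary algebra: fix all arguments but one of each operation, in every possible way.

\section{Overgroups of germ-dense subgroups}\label{sec:closed}

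\begin{definition}
A subgroup $H\le F_n$ is \emph{germ-dense} if, for every $f\in F_n$ and every finite set $E\subseteq\Z[\frac1n]\cap[0,1]$, some element of $H$ agrees with $f$ on a neighborhood of $E$.
\end{definition}

In this section $H$ is closed and germ-dense, $H\le K\le F_n$, and $C=\Cl(K)$.

\subsection{Completions}

\begin{lemma}\label{lem:patch}
Let $f\in F_n$, let $J$ be an interval, and let $E\subseteq\Z[\frac1n]\cap[0,1]$ be finite. There is $g\in F_n$ that agrees with $f$ on $J$ and near $E\cup\{0,1\}$, and is an $H$-map outside $J$. If $f|_J$ is an $H$-map then $g\in H$, and if $f|_J$ is a $K$-map then $g\in C$.
\end{lemma}

\begin{proof}
Choose $h\in H$ agreeing with $f$ near $E\cup\partial J\cup\{0,1\}$. Let $g$ equal $f$ on $J$ and $h$ elsewhere.
\end{proof}

Let $\phi\colon J\to J'$ be a $K$-map between inner intervals. A \emph{completion} of $\phi$ is an element of $C_c$ that extends $\phi$ and is an $H$-map outside $J$. Completions exist. Indeed, $\phi$ extends to an element of $F_n$, which by (F2) can be taken to be the identity near $0$ and $1$, and then Lemma~\ref{lem:patch} applies. The completions of an $H$-map lie in $H_c$. For $u\equiv_K v$, fix a completion $g_{u,v}$ of the linear map $[u]\to[v]$.

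\begin{lemma}\label{lem:completion}
Let $g$ be a completion of $\phi\colon J\to J'$.
\begin{enumerate}[label=(\roman*)]
\item If $\alpha,\beta$ are $H$-maps between inner intervals and $\alpha\phi\beta$ is defined, then every completion of $\alpha\phi\beta$ lies in $H_c\,g\,H_c$.
\item If $J$ is cut into two intervals $J_1,J_2$, and $g_i$ is a completion of $\phi|_{J_i}$, then $g\in g_1H_c\,g_2H_c$.
\item The group $C_c$ is generated by $H_c$ and the elements $g_{u,v}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) If $a,b\in H_c$ are completions of $\alpha,\beta$, then $agb$ is a completion of $\alpha\phi\beta$. If $g',g''$ are completions of the same map, then $g'^{-1}g''$ is an $H$-map, so it lies in $H_c$.

(ii) The element $g_1^{-1}g$ is an $H$-map outside $g_1(J_2)$. On $g_1(J_2)$ it is the $H$-map $(g_1|_{J_2})^{-1}$ followed by $\phi|_{J_2}$. Apply (i).

(iii) An element of $C_c$ is a completion of its restriction to a large inner interval. This restriction can be cut into linear maps $[u]\to[v]$ with $u\equiv_K v$. Apply (ii) repeatedly.
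\end{proof}

The next proof ends with the usual displacement argument for commutators.

\begin{lemma}\label{lem:commutator}
The commutator subgroup $[C_c,C_c]$ is contained in $K$.
\end{lemma}

\begin{proof}
We first prove:
\begin{equation}\label{eq:match}
\text{for every $g\in C_c$ and every inner interval $J$, some $k\in K_c$ agrees with $g$ on $J$.}
\end{equation}
The elements $g$ with this property form a subgroup containing $H_c$. By Lemma~\ref{lem:completion}(iii) we may assume that $g=g_{u,v}$. We may also enlarge $J$ so that its interior contains $[u]$.

Take $k\in K$ with the branch pair $u\to v$. By (F2) and Lemma~\ref{lem:patch}, some element of $H$ is the identity on $[v]$ and agrees with $k^{-1}$ near $0$ and $1$. Multiplying $k$ by it, we may assume that $k\in K_c$. Since $H$ is germ-dense, there is an inner interval $I$, with $[u]$ in its interior, such that $k$ is an $H$-map on the part of $I$ on either side of $[u]$.

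By (F2) and Lemma~\ref{lem:patch} with $E=\partial J$, there is $h\in H_c$ that is the identity on $[u]$ and maps $J$ into $I$. Then $hk$ agrees with $g$ on $[u]$ and is an $H$-map on the rest of $J$. So $g^{-1}hk$ is an $H$-map on $g(J)$. Let $h'\in H_c$ be a completion of this $H$-map. The element $hkh'^{-1}\in K_c$ agrees with $g$ on $J$, which proves \eqref{eq:match}.

Now let $g_1,g_2\in C_c$ be supported in an inner interval $J$. Choose $k_1\in K_c$ agreeing with $g_1$ on $J$. Let $J'\supseteq J$ be an inner interval containing the support of $k_1$, and choose $k_2\in K_c$ agreeing with $g_2$ on $J'$. Then $g_2^{-1}k_2$ commutes with $k_1$ and $g_2$, and $g_1^{-1}k_1$ commutes with $g_1$ and $g_2$. Hence $[g_1,g_2]=[k_1,g_2]=[k_1,k_2]\in K$.
\end{proof}

\subsection{A criterion for closedness}

\begin{definition}\label{def:cocycle}
A \emph{cocycle} of the pair $(H,K)$ is a function $\eps$, defined on the pairs of inner words $u\equiv_K v$ and with values in an abelian group, such that
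\begin{enumerate}[label=(C\arabic*)]
\item $\eps(u,v)=0$ whenever $u\equiv_H v$;
\item $\eps(u,v)+\eps(v,w)=\eps(u,w)$;
\item $\eps(u,v)=\sum_{d=0}^m\eps(ud,vd)$.
\end{enumerate}
\end{definition}

By (C1) and (C2), the value $\eps(u,v)$ depends only on the $\equiv_H$-classes of $u$ and $v$.

\begin{theorem}\label{thm:closed}
If every cocycle of $(H,K)$ is zero, then $K$ is closed.
\end{theorem}

\begin{proof}
The subgroup $N=[C_c,C_c]H_c$ is normal in $C_c$, with abelian quotient, and $N\le K$ by Lemma~\ref{lem:commutator}. Let $\eps(u,v)$ be the image of $g_{u,v}$ in $C_c/N$. Condition (C1) holds because completions of $H$-maps lie in $H_c$. Condition (C2) holds because $g_{u,v}g_{v,w}$ is a completion of $[u]\to[w]$. Condition (C3) follows from Lemma~\ref{lem:completion}(ii).

So $\eps=0$, and $C_c=N\le K$ by Lemma~\ref{lem:completion}(iii). Every element of $C$ agrees near $0$ and $1$ with an element of $H$. Therefore $C=C_cH\le K$.
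\end{proof}

\section{Subgroups defined by unary algebras}\label{sec:systems}

\subsection{Systems and their automata}

Let $\sP$ and $\sR$ be two symbols. A \emph{system} consists of a set $B$ of \emph{letters}, a distinguished letter $\cc$, and, for each $b\in B$, a nonempty word $w(b)$ over $B\cup\{\sR\}$. We require the lengths of these words to be bounded.

A system defines a binary automaton. If $w(b)=b_k\cdots b_1$, we introduce states $(b,0),\dots,(b,k)$ and identify $(b,0)$ with $b$. There are two more states, $\sP$ and $\sR$, and the root is $\cc$. The transitions are given by the following table, in which $1\le j<k$.
\[
\begin{array}{c|ccccc}
q&\sP&\sR&(b,0)&(b,j)&(b,k)\\ \hline
q\cdot0&\sP&\sP&(b,1)&(b,j+1)&\sP\\
q\cdot1&\cc&\sR&\sR&b_j&b_k
\end{array}
\]

We pass to $n$ digits by the residue inflation of \cite{GolanDown}. Call the states above \emph{binary}. Add states $\sO_1,\dots,\sO_{m-1}$, and put $\sO_0=\cc$. At a binary state, the digit $0$ acts as before, the digit $m$ acts as $1$ did, and a digit $d$ with $0<d<m$ leads to $\sO_d$. For $0<s<m$, put $\sO_s\cdot d=\sO_{s+d}$, with subscripts modulo $m$. Let $\T$ be the resulting tree-automaton. It has the following properties.

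\begin{enumerate}[label=(T\arabic*)]
\item A word of residue $0$ has a binary state, and a word of residue $s\ne0$ has the state $\sO_s$.
\item For large $k$, the states of $u0^k$ and $um^k$ depend only on the residue of $u$. For residue $0$ they are $\sP$ and $\sR$.
\item The word $0^jm$ leads from $b$ to $b_j$.
\end{enumerate}

The \emph{semigroup of the system} is generated by the binary states, subject to the relations $q=(q\cdot0)(q\cdot1)$ of the binary automaton. Eliminating the states $(b,j)$ with $j\ge1$ gives the presentation
\[
\Sigma=\big\langle\,\sP,\sR,B\ \big|\ \sP=\sP\cc,\quad \sR=\sP\sR,\quad b=\sP\,w(b)\,\sR\ \ (b\in B)\,\big\rangle .
\]
The link between such semigroups and orbits of intervals is studied in \cite{GolanFin}. We need the following case of it.

\begin{lemma}\label{lem:dense}
Suppose that $\Sigma$ has one element, and let $H=\D(\T)$. Then $H$ is germ-dense. Moreover, if an element of $F_n$ has a branch pair $u\to v$ with $u^+=v^+$, then so does an element of $H$. In particular, inner words with the same state are $\equiv_H$-equivalent.
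\end{lemma}

\begin{proof}
An \emph{expansion} of a sequence of binary states is obtained by repeatedly replacing a term $q$ by $(q\cdot0)(q\cdot1)$. Any two expansions of one sequence have a common expansion. It follows that sequences which are equal in $\Sigma$ have a common expansion. So for any binary states $q,q'$ there are finite binary trees which, read from $q$ and from $q'$, have the same list of states at their leaves.

Replace each caret of these trees by an $n$-caret. This inserts $\sO_1,\dots,\sO_{m-1}$ between every two consecutive leaves, so the lists remain equal. By (T1), for any words $u,v$ of the same residue there is therefore a homeomorphism $[u]\to[v]$ made up of finitely many branch pairs with equal states.

Given a tree diagram of $f\in F_n$, replace $f$ by such a homeomorphism on each $[u]$ whose pair $u\to v$ has $u^+\ne v^+$. We get an element of $H$ that retains all pairs of the diagram with equal states. This proves the second assertion, and the third follows by (F1). For the first, given a finite set $E$, refine the diagram until the points of $E$ are subdivision points. After further refinement, all pairs adjacent to these points have equal states, by (T2).
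\end{proof}

The next lemma is the first step in showing that $\Sigma$ has one element.

\begin{lemma}\label{lem:monoid}
Suppose that $\cc=\sR X\sR$ for some $X\in\Sigma$. Then $\Sigma$ is a monoid with identity $\sP=\cc$, and $\sR$ is invertible.
\end{lemma}

\begin{proof}
We have $\sP=\sP\cc=\sP\sR X\sR=\sR X\sR=\cc$, and hence $\sP^2=\sP$. Every generator equals a word beginning with $\sP$, so $\sP$ is a left identity. Therefore $X\sR=\sP X\sR=\sR X\sR X\sR=\sR X\sP$. It follows that
\[
\sP=\sR X\sP\sR=X\sR\sR,\qquad \sR\sP=\sR X\sR\sR=\sP\sR=\sR .
\]
Every generator equals a word ending with $\sR$, so $\sP$ is also a right identity. Finally, $\sR(X\sR)=(\sR X)\sR=\sP$.
\end{proof}

\subsection{Congruences and overgroups}

A system is \emph{indexed by} a set $A$ if it has the following form. There is a finite set of at least two \emph{sorts}. The letters are the symbols $\sigma_a$, for $\sigma$ a sort and $a\in A$, together with finitely many \emph{plain} letters. For each sort $\sigma$, the words $w(\sigma_a)$ follow one \emph{template}. This means that their length does not depend on $a$, and that each position holds either a fixed plain letter, or $\sR$, or the letter $\tau_{g(a)}$ for a fixed sort $\tau$ and a fixed map $g\colon A\to A$.

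The maps $g$ make $A$ into a unary algebra $\A$. For $\theta\in\Con(\A)$, replacing each index by its class gives a system indexed by $A/\theta$. Let $\T_\theta$ be its automaton, and put $H_\theta=\D(\T_\theta)$ and $H=\D(\T)$. We consider three conditions.

\begin{enumerate}[label=(S\arabic*)]
\item The semigroup $\Sigma$ has one element.
\item Every letter can be reached from $\cc$. For any sorts $\sigma,\tau$, there is a single word that leads from $\sigma_a$ to $\tau_a$ for all $a\in A$.
\item Let $\theta\in\Con(\A)$. Suppose that elements $\eps_\sigma(a,a')$ of an abelian group are given for all sorts $\sigma$ and all $(a,a')\in\theta$, that $\eps_\sigma(a,a)=0$, and that
\[
\eps_\sigma(a,a')=\sum\eps_\tau\big(g(a),g(a')\big),
\]
where the sum is over the indexed positions $\tau_{g(\cdot)}$ of the template of $\sigma$. Then all these elements are zero.
\end{enumerate}

\begin{theorem}\label{thm:correspondence}
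If (S1)--(S3) hold, then $\theta\mapsto H_\theta$ is an isomorphism from $\Con(\A)$ onto $\Lat(H,H_\nabla)$. All the groups $H_\theta$ are closed and germ-dense.
\end{theorem}

\begin{proof}
The semigroup of each quotient system is a quotient of $\Sigma$, so Lemma~\ref{lem:dense} applies to every $\T_\theta$. Throughout, the states of words are taken in $\T$. By (S2), every letter is the state of an inner word: for $\cc$ use $\sP\cdot m=\cc$, and prefix such a word to reach the others.

\emph{The map is an order embedding.} Clearly $\theta\subseteq\theta'$ implies $H_\theta\le H_{\theta'}$. Conversely, let $H_\theta\le H_{\theta'}$ and $(a,a')\in\theta$. Choose inner words $u,v$ with states $\sigma_a,\sigma_{a'}$. By Lemma~\ref{lem:dense}, some element of $H_\theta$ has the branch pair $u\to v$. This element lies in $H_{\theta'}$, so $uw$ and $vw$ have the same state in $\T_{\theta'}$ for all long words $w$. By (S2), passing through a second sort, there is a nonempty word leading from $\sigma_b$ to $\sigma_b$ for all $b\in A$. Taking $w$ to be a high power of it gives $(a,a')\in\theta'$.

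\emph{Simple pairs.} Call a branch pair \emph{simple} if its two states are equal, or if its words are inner and its states are $\sigma_a,\sigma_{a'}$ for one sort $\sigma$. Every tree diagram of an element of $H_\theta$ can be refined so that all its pairs are simple, with $(a,a')\in\theta$ in the second case. Indeed, first refine it so that it is accepted by $\T_\theta$ and its first and last pairs have equal states. Then refine any pair with distinct states $(\sigma_a,j),(\sigma_{a'},j)$, $j\ge1$, until only letters and equal states remain.

\emph{The map is onto.} Let $H\le K\le H_\nabla$. By Lemma~\ref{lem:dense}, whether $u\equiv_K v$ depends only on the states of $u$ and $v$, so we may regard $\equiv_K$ as a relation on states. By (S2), the equivalence relation
\[
\theta=\{(a,a')\mid\sigma_a\equiv_K\sigma_{a'}\}
\]
does not depend on $\sigma$. By (T3), it is a congruence.

Every element of $K$ has a diagram of simple pairs, and this diagram is accepted by $\T_\theta$. Hence $K\le H_\theta$. Conversely, every element of $H_\theta$ has a diagram of simple pairs, each of which is a branch pair of an element of $K$. Hence $H_\theta\le\Cl(K)$. It remains to show that $K$ is closed.

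Let $\eps$ be a cocycle of $(H,K)$. Its values depend only on states, so we may put $\eps_\sigma(a,a')=\eps(\sigma_a,\sigma_{a'})$. Repeated use of (C3) gives the equations in (S3), since pairs of equal states contribute $0$. Thus $\eps$ vanishes on simple pairs. Every pair $u\equiv_K v$ can be refined into simple pairs, so $\eps=0$. By Theorem~\ref{thm:closed}, $K$ is closed.
\end{proof}

\section{Unary algebras with a prescribed congruence lattice}\label{sec:algebra}

Let $\Lambda$ be an algebraic lattice with at least two elements. Assume that its semilattice $S$ of compact elements is countable and contains the largest element $1$.

Lampe represented lattices with compact largest element by algebras with one binary operation \cite{Lampe}. We need finitely many unary operations, with some prescribed values, so we give a full proof. The construction in the first subsection is essentially Pudl\'ak's \cite{Pudlak}, and the bridges go back to J\'onsson \cite{Jonsson}.

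\subsection{Bridges and contractions}

Let $N$ be a countably infinite set. We build a countable set $A=\bigcup_kA_k$ and a symmetric function $\lambda\colon A\times A\to S$ with $\lambda(a,a)=0$. Put $A_0=N$, with $\lambda(a,b)=1$ for $a\ne b$.

To form $A_{k+1}$, consider each ordered pair $(a,b)$ of distinct points of $A_k$ that was not considered at an earlier stage, and each pair of nonzero $\alpha,\beta\in S$ with $\lambda(a,b)\le\alpha\vee\beta$. Add three new points $s_1,s_2,s_3$, and set
\[
\lambda(a,s_1)=\alpha,\qquad\lambda(s_1,s_2)=\beta,\qquad\lambda(s_2,s_3)=\alpha,\qquad\lambda(s_3,b)=\beta .
\]
We call $\{s_1,s_2,s_3\}$ the \emph{bridge} of type $(\alpha,\beta)$ over $(a,b)$, and the four displayed pairs its \emph{edges}. All other new pairs of distinct points get the label $1$.

A map $f$ from a subset of $A$ to $A$ is a \emph{contraction} if $\lambda(f(a),f(b))\le\lambda(a,b)$ for all $a,b$ in its domain. It is enough to check this on edges. A subset of $A$ is \emph{initial} if, whenever it meets a bridge, it contains that bridge and the two points over which it is built.

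\begin{lemma}\label{lem:extend}
A contraction defined on an initial subset $Y$ extends to a contraction $A\to A$.
\end{lemma}

\begin{proof}
Define $f$ arbitrarily on $N\setminus Y$, and proceed stage by stage. Consider a bridge of type $(\alpha,\beta)$ over $(a,b)$ that is not in $Y$. If $f(a)=f(b)$, send the bridge to this point. Otherwise $\lambda(f(a),f(b))\le\lambda(a,b)\le\alpha\vee\beta$, and we send it to the bridge of the same type over $(f(a),f(b))$.
\end{proof}

For an injection $e\colon N\to N$, this procedure makes no choices. It gives a label-preserving bijection $\hat e$ from $A$ onto the initial subset of points built from $e(N)$, and it respects composition. Injections with disjoint images give disjoint initial subsets with no edges between them.

For an ideal $I$ of $S$, let $\theta_I$ be the equivalence relation generated by the pairs with label in $I$. Every contraction $A\to A$ preserves $\theta_I$.

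\begin{lemma}\label{lem:embedding}
The map $I\mapsto\theta_I$ is an order embedding.
\end{lemma}

\begin{proof}
Every nonzero $\gamma\in S$ labels an edge, in a bridge of type $(\gamma,1)$. So it suffices to show that the ends of an edge whose label is not in $I$ are not $\theta_I$-related. Here $1\notin I$, so $\theta_I$ is connectivity along \emph{$I$-edges}, that is, edges with label in $I$.

If a path of $I$-edges crosses a whole bridge of type $(\alpha,\beta)$ over $(a,b)$, then $\alpha\vee\beta\in I$. So $(a,b)$ is itself an $I$-edge. By induction, points of $A_k$ that are connected by $I$-edges are so connected within $A_k$.

Now take a bridge added in $A_k$. If $\alpha\notin I$, then no $I$-edge of $A_k$ leaves $\{s_1,s_2\}$, and each of the edges $(a,s_1)$, $(s_2,s_3)$ has exactly one end in this set. If $\beta\notin I$, use $\{s_2,s_3\}$ in the same way.
\end{proof}

\begin{lemma}\label{lem:pudlak}
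There is a countable set $\Phi$ of contractions $A\to A$ such that every equivalence relation preserved by $\Phi$ equals $\theta_I$ for some ideal $I$.
\end{lemma}

\begin{proof}
Consider a bridge of type $(\alpha,\beta)$ added in $A_k$, and points $p,p'$ with $\lambda(p,p')\le\alpha$. The map on $A_k$ that sends $s_1,s_2$ to $p'$ and everything else to $p$ is a contraction. So is the corresponding map for $\{s_2,s_3\}$ when $\lambda(p,p')\le\beta$. So is any map on $N$ that sends one point to $p'$ and the others to $p$, for arbitrary $p,p'$. Let $\Phi$ contain one extension to $A$ of each of these maps.

Let $\Theta$ be an equivalence relation preserved by $\Phi$. Let $I$ be the set of $\gamma\in S$ such that $\Theta$ contains all pairs with label at most $\gamma$. This set contains $0$ and is closed downwards. It is closed under joins because of the bridges. So $I$ is an ideal and $\theta_I\subseteq\Theta$. The choice of $\Phi$ gives, for each bridge added in $A_k$:
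\begin{itemize}
\item if $\Theta$ contains a pair from $A_k$ with exactly one entry in $\{s_1,s_2\}$, then $\alpha\in I$;
\item if $\Theta$ contains a pair from $A_k$ with exactly one entry in $\{s_2,s_3\}$, then $\beta\in I$.
\end{itemize}

We show by induction on $k$ that each $(x,y)\in\Theta$ with $x\ne y$ in $A_k$ belongs to $\theta_I$. If $k=0$, then $1\in I$ by the choice of $\Phi$. Let $k>0$. If $x,y$ lie in the same bridge added in $A_k$, the two statements show that the edges between them in that bridge are $I$-edges.

Otherwise, suppose that $x$ lies in a bridge over $(a,b)$ added in $A_k$. If $x=s_1$, then $\alpha\in I$ and $(x,a)\in\theta_I$. If $x=s_3$, then $\beta\in I$ and $(x,b)\in\theta_I$. If $x=s_2$, then $\alpha,\beta\in I$ and $(x,a)\in\theta_I$. So we may replace $x$ by a point of $A_{k-1}$. The same applies to $y$, and the induction hypothesis finishes the proof.
\end{proof}

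\subsection{Seven operations}

\begin{proposition}\label{prop:algebra}
There are a set $A=\{a_0,a_1,\dots\}$, elements $o,\rho,\ell_0,\ell_1,\ldots\in A$, and maps $g_1,\dots,g_7,\iota_0,\iota_1\colon A\to A$ with the following properties.
\begin{enumerate}[label=(A\arabic*)]
\item $\Con(A;g_1,\dots,g_7)\cong\Lambda$.
\item The maps $\iota_0,\iota_1$ and all constant maps are compositions of $g_1,g_4,g_6$.
\item $g_1(o)=g_2(o)=g_3(o)=g_4(o)=o$, \ $g_5(o)=\rho$, \ $g_7(o)=\ell_0$, \ and $g_j(\rho)=o$ for all $j$.
\item $g_1(\ell_i)=o$, \ $g_2(\ell_i)=\ell_{i+1}$, \ and $g_7(\ell_i)=a_i$ for all $i\ge0$.
\item $g_2(\iota_0(a))=g_7(\iota_0(a))=o$, \ $g_3(\iota_0(a))=a$, \ and $g_2(\iota_1(a))=a$ for all $a\in A$.
\end{enumerate}
\end{proposition}

\begin{proof}
Take $A$ as above and enumerate it. Partition $N$ into singletons $\{o\},\{\rho\},\{\ell_0\},\{\ell_1\},\dots$ and infinite sets $N_0,N_1,\dots$. Choose bijections $e_i\colon N\to N_i$, and put $\iota_i=\hat e_i$ and $Y_i=\iota_i(A)$. Let $\varphi_0,\varphi_1,\dots$ enumerate the maps in $\Phi$, the constant maps, $\iota_0$ and $\iota_1$.

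Define an injection $e\colon N\to N$ by $e(\rho)=o$ and $e(a)=e_0(a)$ for $a\ne\rho$. Put $g_6=\hat e$. Since $e(e(a))=e_0(e(a))$ for all $a\in N$, we have
\[
g_6(g_6(a))=\iota_0(g_6(a))\qquad(a\in A).
\]
By Lemma~\ref{lem:extend}, there is a contraction $\pi\colon A\to A$ with $\pi(g_6(a))=a$ for all $a$.

Now prescribe the values in (A3)--(A5) for the maps $g_j$ with $j\neq6$, and also
\[
g_1(\iota_i(a))=\iota_{i+1}(a),\qquad g_4(\iota_i(a))=\varphi_i(\pi(a))\qquad(i\ge0,\ a\in A).
\]
For each $j\ne6$, this defines $g_j$ on a union of some of the sets $Y_i$ and some of the singletons. Such a union is initial, and there are no edges between its parts. On each part $g_j$ is a contraction. Extend it to $A$ by Lemma~\ref{lem:extend}.

Properties (A3)--(A5) hold by construction. As in Sierpi\'nski's argument \cite{Sierpinski}, a few maps now generate all the $\varphi_i$:
\[
g_4\big(g_1^{\,i}(g_6(g_6(a)))\big)=g_4\big(\iota_i(g_6(a))\big)=\varphi_i(a).
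\]
This gives (A2), and it shows that every congruence is preserved by $\Phi$. The $g_j$ are contractions, so by Lemma~\ref{lem:pudlak} the congruences are exactly the relations $\theta_I$. Lemma~\ref{lem:embedding} gives (A1).
\end{proof}

\section{The lattices of overgroups in $F_n$}\label{sec:main}

\subsection{The system}

Let $\Lambda$ and $A$ be as in Proposition~\ref{prop:algebra}. We define a system indexed by $A$, with three sorts $\sy,\st,\sx$, no plain letters, and $\cc=\sy_o$. Put $V=\sy_\rho\,\sy_{g_6(o)}\,\sx_{\ell_0}$ and
\begin{align*}
w(\sy_a)&=\sy_{g_1(a)}\,\st_{g_2(a)}\,\sx_{g_3(a)}\,\sy_{g_4(a)}\,\sy_{g_5(a)}\,\sy_{g_6(a)}\,\sx_{g_7(a)},\\
w(\st_a)&=\sy_a\,\st_a\,\sx_o\,\sy_o\,V,\\
w(\sx_a)&=\sy_o\,\st_o\,\sx_a\,\sy_a\,V .
\end{align*}
The maps in the templates are the $g_j$, the identity and some constants. So $\Con(\A)\cong\Lambda$.

\begin{lemma}\label{lem:S1}
The system satisfies (S1).
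\end{lemma}

\begin{proof}
We compute in $\Sigma$. By (A3), the words $w(\sy_o)$, $w(\st_o)$ and $w(\sx_o)$ coincide, so $\sy_o=\st_o=\sx_o=\cc$. Using (A3) again,
\[
\sy_\rho=\sP\cc^7\sR=\sR,\qquad \cc=\sP\cc^4V\sR=\sP V\sR=\sR\,(\sy_{g_6(o)}\sx_{\ell_0})\,\sR .
\]
By Lemma~\ref{lem:monoid}, $\Sigma$ is a monoid with $\sP=\cc=1$, and $\sR$ is invertible. In particular $V\sR=1$. The relations for $\st_a$ and $\sx_a$ become
\[
\st_a=\sy_a\st_a,\qquad\sx_a=\sx_a\sy_a .
\]
Consequently,
\begin{equation}\label{eq:certify}
\text{if $\st_a$ has a right inverse, or $\sx_a$ has a left inverse, then $\sy_a=1$.}
\end{equation}

Since $V\sR=1$ and $\sR$ is invertible, $\sx_{\ell_0}$ has a left inverse. Hence $\sy_{\ell_0}=1$. Suppose that $\sy_{\ell_i}=1$. By (A4), the relation for this letter has the form
\[
1=\st_{\ell_{i+1}}\cdots\,\sx_{a_i}\sR .
\]
So $\st_{\ell_{i+1}}$ has a right inverse and $\sx_{a_i}$ has a left inverse. By \eqref{eq:certify}, $\sy_{\ell_{i+1}}=\sy_{a_i}=1$. By induction, $\sy_a=1$ for all $a\in A$, and so $\sR=\sy_\rho=1$.

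Finally, by (A5), the relation for $\sy_{\iota_0(a)}$ reads $1=\sx_a$. The relation for $\sy_{\iota_1(a)}$ then reads $1=\st_a$.
\end{proof}

\begin{lemma}\label{lem:S23}
The system satisfies (S2) and (S3).
\end{lemma}

\begin{proof}
By (T3), for $j=1,4,6$ a single word leads from $\sy_a$ to $\sy_{g_j(a)}$ for all $a$. By (A2), the same is true with $g_j$ replaced by $\iota_0$, $\iota_1$ or a constant map. In particular every $\sy_a$ is reached from $\cc$. By (A5), single words lead from $\sy_a$ through $\sy_{\iota_0(a)}$ to $\sx_a$, and through $\sy_{\iota_1(a)}$ to $\st_a$. The templates of $\sx$ and $\st$ lead back to $\sy_a$. This proves (S2).

Let the elements $\eps_\sigma(a,a')$ be as in (S3). The template of $\sx$ gives
\[
\eps_\sx(a,a')=\eps_\sx(a,a')+\eps_\sy(a,a'),
\]
so $\eps_\sy=0$. By (A2), the maps $\iota_0,\iota_1$ preserve $\theta$. The template of $\sy$ at the pair $(\iota_0(a),\iota_0(a'))$ gives $\eps_\sx(a,a')=0$. At the pair $(\iota_1(a),\iota_1(a'))$ it then gives $\eps_\st(a,a')=0$.
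\end{proof}

\begin{lemma}\label{lem:top}
We have $H_\nabla=F_n$.
\end{lemma}

\begin{proof}
For states of $\T_\nabla$, write $q\approx q'$ if $q\cdot w=q'\cdot w$ for all sufficiently long words $w$. This is an equivalence relation. Two binary states satisfy it as soon as their $0$-children do and their $m$-children do.

In $\T_\nabla$ there are three letters, and they have the same word $\sy\st\sx\sy\sy\sy\sx$. So every letter $b$ satisfies $b\approx\cc$. Comparing with the children $\sP,\cc$ of $\sP$, we get $(b,j)\approx\sP$ for $j=7,6,\dots,1$ in turn. Comparing with the children $\sP,\sR$ of $\sR$, we get first $b\approx\sR$ and then $\sP\approx\sR$.

Thus all binary states are $\approx$-equivalent. By (F1) and (T1), every tree diagram has a refinement accepted by $\T_\nabla$.
\end{proof}

\subsection{The main theorem and its consequences}

\begin{theorem}\label{thm:main}
Let $n\ge2$. A lattice $\Lambda$ is isomorphic to $\Lat(H,F_n)$ for some $H\le F_n$ if and only if it is algebraic, it has at most countably many compact elements, and its largest element is compact. In that case $H$ can be chosen so that every subgroup containing it is closed and germ-dense.
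\end{theorem}

\begin{proof}
Necessity was explained in the introduction. If $\Lambda$ has one element, take $H=F_n$. Otherwise, Lemmas~\ref{lem:S1} and~\ref{lem:S23} allow us to apply Theorem~\ref{thm:correspondence} to the system above. With Lemma~\ref{lem:top}, this gives
\[
\Lambda\cong\Con(\A)\cong\Lat(H,H_\nabla)=\Lat(H,F_n).\qedhere
\]
\end{proof}

\begin{corollary}\label{cor:main}
Let $n\ge2$.
\begin{enumerate}
\item Every finite lattice, and the subgroup lattice of every finitely generated group, is isomorphic to $\Lat(H,F_n)$ for some $H$.
\item A lattice is isomorphic to $\Lat(H,K)$ for some $H\le K\le F_n$ if and only if it is algebraic and has at most countably many compact elements.
\item The first-order theory of the subgroup lattice of $F_n$ is undecidable.
\end{enumerate}
\end{corollary}

\begin{proof}
The lattices in (1) satisfy the conditions of Theorem~\ref{thm:main}. In (2), necessity holds because $K$ is countable. For sufficiency, adjoin a new largest element, which is compact, and apply Theorem~\ref{thm:main}.

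For (3), we use a theorem of Taitslin \cite{Taitslin}: no recursive set contains all sentences true in every lattice and excludes all sentences false in some finite lattice. By (1), the set of sentences true in every $\Lat(H,F_n)$ has both properties. It would be recursive if the theory of the subgroup lattice of $F_n$ were decidable.
\end{proof}

\section{Finitely generated subgroups}\label{sec:finite}

In this section $n=2$.

\begin{theorem}\label{thm:finite}
For a lattice $\Lambda$, the following are equivalent.
\begin{enumerate}[label=(\arabic*)]
\item $\Lambda$ is isomorphic to the congruence lattice of a finite algebra.
\item $\Lambda\cong\Lat(H,K)$ for some $H\le K\le F$, where $H$ is finitely generated, closed and germ-dense.
\end{enumerate}
In (2), all members of $\Lat(H,K)$ can be taken to be of type $F_\infty$.
\end{theorem}

\subsection{From finite algebras to subgroups}

Assume (1). We may suppose that $\Lambda=\Con(A;f_1,\dots,f_r)$, where $A$ is finite, the $f_j$ are unary, $f_1$ is the identity, and all constant maps are among the $f_j$. Fix $o\in A$. Consider the system with plain letters $\cc,\ee$, sorts $\sx,\sy,\sz,\st$, and words
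\begin{align*}
w(\cc)&=\sR\ee,& w(\ee)&=\ee\sR\sy_o\,\sR\ee,\\
w(\sx_a)&=\sx_a\sy_a\,\sR\ee,& w(\sy_a)&=\sz_{f_1(a)}\cdots\sz_{f_r(a)}\sx_a\,\sR\ee,\\
w(\st_a)&=\sz_a\st_a\,\sR\ee,& w(\sz_a)&=\st_a\sy_a\,\sR\ee .
\end{align*}

In $\Sigma$ we have $\cc=\sR\ee\sR$. By Lemma~\ref{lem:monoid}, $\Sigma$ is a monoid in which $\sP=\sR\ee\sR=1$, and $\sR$ and $\ee$ are invertible. The remaining relations become
\[
\ee=\ee\sR\sy_o,\quad \sx_a=\sx_a\sy_a,\quad \sy_a=\sz_{f_1(a)}\cdots\sz_{f_r(a)}\sx_a,\quad \st_a=\sz_a\st_a,\quad \sz_a=\st_a\sy_a .
\]
If $\sy_a$ has a left inverse, then so does $\sx_a$, and hence $\sy_a=1$. If $\sz_a$ has a right inverse, then so does $\st_a$, and hence $\sz_a=1$.

The first relation shows that $\sy_o=\sR^{-1}$. So $\sy_o=1$, and $\sR=\ee=1$. The relation for $\sy_o$ now gives $\sz_{f_j(o)}=1$ for $j=1,\dots,r$ in turn. Since the constant maps are among the $f_j$, all $\sz_a$ equal $1$. Then each $\sy_a$ has a left inverse, so $\sy_a=1$, and finally $\st_a=\sx_a=1$. This proves (S1).

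Condition (S2) is read off from the words, using $f_1$ and the constant maps. In (S3), the templates of $\sx$ and $\st$ give $\eps_\sy=\eps_\sz=0$, and the templates of $\sy$ and $\sz$ then give $\eps_\sx=\eps_\st=0$. By Theorem~\ref{thm:correspondence}, $\Lambda\cong\Lat(H,H_\nabla)$.

Each $H_\theta$ is the diagram group, with base $\cc$, of the finite semigroup presentation given by the relations $q=(q\cdot0)(q\cdot1)$ of $\T_\theta$. This presentation defines the one-element semigroup. Guba and Sapir proved that diagram groups over a finite presentation of a finite semigroup are of type $F_\infty$ \cite[Theorem~9.3]{GubaSapir}. So all the $H_\theta$ are of type $F_\infty$, and (2) follows.

\subsection{From subgroups to finite algebras}

Assume (2). Let $Q$ be the set of $\equiv_H$-classes of inner words, with the operations $q\mapsto q0$ and $q\mapsto q1$.

We claim that $Q$ is finite. Since $H$ is finitely generated, its core is a finite automaton, possibly with leaves. If $u$ ends at a leaf, then all elements of $H$ are linear on $[u]$. Germ-density excludes this, so all words are readable in the core. As $H$ is closed, inner words ending at the same state of the core are $\equiv_H$-equivalent \cite[Lemma~2.19]{GolanMax}. This proves the claim.

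For $H\le M\le F$, the relation $\equiv_M$ induces a congruence $\theta_M$ of $Q$.

\begin{lemma}\label{lem:finite-closed}
Every subgroup $M$ with $H\le M\le F$ is closed.
\end{lemma}

\begin{proof}
Consider the abelian group with generators $Q$ and relations $q=q0+q1$. Each inner interval has a value in this group, namely the sum of the classes in any subdivision into intervals $[u]$. The value is $H$-invariant. By germ-density, $H$ is transitive on inner intervals, so they all have the same value $z$. Cutting an interval in two gives $z=2z$. So the group is trivial, and so is the corresponding group for $Q/\theta_M$.

Both groups are presented by square integer matrices, which must therefore be invertible over $\Z$. Hence, for any abelian group $G$, the operator
\[
(D\eta)(q)=\eta(q)-\eta(q0)-\eta(q1)
\]
is bijective on the functions $\eta\colon Q\to G$, and also on those that are constant on $\the_{}$-classes of $\theta_M$.

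Let $\eps$ be a cocycle of $(H,M)$ with values in $G$. By (C1) and (C2), there is $\eta\colon Q\to G$ with $\eps(q,q')=\eta(q)-\eta(q')$ for $(q,q')\in\theta_M$. Condition (C3) says that $D\eta$ is constant on classes. Therefore so is $\eta$, and $\eps=0$. Apply Theorem~\ref{thm:closed}.
\end{proof}

For a congruence $\theta$ of $Q$, let $M_\theta$ consist of the elements with a tree diagram in which every pair is either a branch pair of an element of $H$, or an inner pair with $\theta$-related classes. This is a subgroup containing $H$. By germ-density at $0$ and $1$ and Lemma~\ref{lem:finite-closed}, every $M\in\Lat(H,F)$ equals $M_{\theta_M}$. Moreover,
\begin{equation}\label{eq:eventual}
M_\theta\le M_{\theta'}\iff(qw,q'w)\in\theta'\ \text{ for all $(q,q')\in\theta$ and all long words $w$.}
\end{equation}
For ``$\Leftarrow$'', refine diagrams. For ``$\Rightarrow$'', let $u,v$ be inner words with classes $q,q'$. By (F1) and Lemma~\ref{lem:patch}, some element of $M_\theta$ has the branch pair $u\to v$, and this element lies in $M_{\theta'}$.

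Let $T$ be the finite semigroup of maps $Q\to Q$ induced by nonempty words. Let $T^1$ be $T$ together with the identity, and let $E$ be the set of idempotents of $T$. A word longer than $|T|$ has two nonempty prefixes inducing the same map, so it induces a map $ses'$ with $e\in E$ and $s,s'\in T^1$. Conversely, each $e\in E$ is induced by arbitrarily long words.

Write $\theta_e$ for the restriction of $\theta$ to $Qe$. Then \eqref{eq:eventual} says that $M_\theta\le M_{\theta'}$ if and only if $\theta_e\subseteq\theta'_e$ for all $e\in E$.

The families $(\theta_e)_{e\in E}$ that arise are exactly the families of equivalence relations on the sets $Qe$ that are preserved by all the maps
\begin{equation}\label{eq:maps}
Qe\to Qe',\qquad q\mapsto qse'\qquad(s\in T^1,\ e,e'\in E).
\end{equation}
Indeed, such a family is the family of restrictions of the congruence
\[
\{(q,q')\mid(qse,q'se)\in\theta_e\text{ for all }s\in T^1,\ e\in E\}.
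\]

Let $Z_1,\dots,Z_k$ list the classes of the relations $(\theta_K)_e$, for all $e\in E$. The maps \eqref{eq:maps} restrict to finitely many maps $\psi\colon Z_i\to Z_j$. We have shown that $\Lat(H,K)$ is isomorphic to the lattice of lists $(\vartheta_1,\dots,\vartheta_k)$ of equivalence relations on $Z_1,\dots,Z_k$ that are preserved by all these maps.

Make $Z=Z_1\times\dots\times Z_k$ into a finite algebra with two kinds of operations. An operation of the first kind replaces one coordinate by a constant. An operation of the second kind, for a map $\psi\colon Z_i\to Z_j$, replaces the $j$-th coordinate by the image of the $i$-th.

A preserved list gives the congruence $\vartheta_1\times\dots\times\vartheta_k$. Conversely, let $\Theta$ be a congruence of $Z$. Let $\vartheta_i$ relate $z$ and $z'$ when two tuples that have these $i$-th coordinates, and agree elsewhere, are $\Theta$-related. The operations of the first kind show that this does not depend on the other coordinates, and that $\Theta\subseteq\prod\vartheta_i$. Changing one coordinate at a time gives equality. The operations of the second kind show that the list is preserved.

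Hence $\Lat(H,K)\cong\Con(Z)$. This completes the proof of Theorem~\ref{thm:finite}.\qed

\begin{thebibliography}{99}

\bibitem{BBQS} J.~Belk, C.~Bleak, M.~Quick and R.~Skipper, \emph{Type systems and maximal subgroups of Thompson's group $V$}, arXiv:2206.12631.

\bibitem{Brown} K.~S. Brown, \emph{Finiteness properties of groups}, J. Pure Appl. Algebra 44 (1987), 45--75.

\bibitem{CFP} J.~W. Cannon, W.~J. Floyd and W.~R. Parry, \emph{Introductory notes on Richard Thompson's groups}, Enseign. Math. 42 (1996), 215--256.

\bibitem{GolanGen} G.~Golan, \emph{The generation problem in Thompson group $F$}, arXiv:1608.02572.

\bibitem{GolanMax} G.~Golan, \emph{On maximal subgroups of Thompson's group $F$}, arXiv:2209.03244.

\bibitem{GolanDown} G.~Golan, \emph{Higman--Thompson groups $F_n$ all the way down}, arXiv:2607.04038.

\bibitem{GolanFin} G.~Golan, \emph{Finiteness properties of closed subgroups of Thompson's group $F$}, arXiv:2609.14702.

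\bibitem{GolanESapir} G.~Golan and E.~Sapir, \emph{On the generation problem in Thompson's groups $F_n$}, arXiv:2606.00863.

\bibitem{GolanSapir} G.~Golan and M.~Sapir, \emph{On subgroups of R.~Thompson's group $F$}, Trans. Amer. Math. Soc. 369 (2017), 8857--8878.

\bibitem{GratzerSchmidt} G.~Gr\"atzer and E.~T. Schmidt, \emph{Characterizations of congruence lattices of abstract algebras}, Acta Sci. Math. (Szeged) 24 (1963), 34--59.

\bibitem{GubaSapir} V.~Guba and M.~Sapir, \emph{Diagram groups and directed $2$-complexes: homotopy and homology}, J. Pure Appl. Algebra 205 (2006), 1--47.

\bibitem{Jonsson} B.~J\'onsson, \emph{On the representation of lattices}, Math. Scand. 1 (1953), 193--206.

\bibitem{Lampe} W.~A. Lampe, \emph{Congruence lattices of algebras of fixed similarity type, II}, Pacific J. Math. 103 (1982), 475--508.

\bibitem{Matui} H.~Matui, \emph{Maximal subgroups of topological full groups of shifts of finite type}, arXiv:2610.20024.

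\bibitem{PalfyPudlak} P.~P. P\'alfy and P.~Pudl\'ak, \emph{Congruence lattices of finite algebras and intervals in subgroup lattices of finite groups}, Algebra Universalis 11 (1980), 22--27.

\bibitem{Pudlak} P.~Pudl\'ak, \emph{A new proof of the congruence lattice representation theorem}, Algebra Universalis 6 (1976), 269--275.

\bibitem{RepTuma} V.~Repnitski\u{\i} and J.~T\r{u}ma, \emph{Intervals in subgroup lattices of countable locally finite groups}, Algebra Universalis 59 (2008), 49--71.

\bibitem{Savchuk} D.~Savchuk, \emph{Schreier graphs of actions of Thompson's group $F$ on the unit interval and on the Cantor set}, Geom. Dedicata 175 (2015), 355--372.

\bibitem{Sierpinski} W.~Sierpi\'nski, \emph{Sur les suites infinies de fonctions d\'efinies dans les ensembles quelconques}, Fund. Math. 24 (1935), 209--212.

\bibitem{Taitslin} M.~A. Taitslin, \emph{Effective inseparability of the set of identically true and the set of finitely refutable formulas of the elementary theory of lattices} (Russian), Algebra i Logika 1 (1962), no.~3, 24--38.

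\bibitem{Tuma} J.~T\r{u}ma, \emph{Intervals in subgroup lattices of infinite groups}, J. Algebra 125 (1989), 367--399.

\end{thebibliography}

\end{document}
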